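\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[The eight-vertex free energy]{The eight-vertex free energy and
algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Onsager's free energy obeys an algebraic differential equation in the
temperature. We decide when the same is true of Baxter's free energy of the
eight-vertex model. For real two-spin couplings $J,J'$ and four-spin coupling
$J''$, it happens if and only if $JJ'J''(J^2-J''^2)(J'^2-J''^2)=0$. We also
find all algebraic curves of nondegenerate Boltzmann weights along which the
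free energy obeys such an equation. The main step is a H\"older theorem for the
elliptic gamma function in which the argument and both periods vary.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the free energy of the zero-field eight-vertex model. The model
has four positive weights $a,b,c,d$. It is equivalent to an Ising model on the
square lattice with couplings $J,J'$ along the diagonals of each face and a
four-spin coupling $J''$ around it. At inverse temperature $\beta$,
\begin{equation}\label{e-weights}
\begin{aligned}
a&=e^{\beta(J+J'+J'')}, & b&=e^{\beta(-J-J'+J'')},\\
c&=e^{\beta(-J+J'-J'')}, & d&=e^{\beta(J-J'-J'')}.
\end{aligned}
\end{equation}
Set $w_1=(a+b)/2$, $w_2=(a-b)/2$, $w_3=(c+d)/2$, $w_4=(c-d)/2$. We call the
weights {\em nondegenerate} if the $w_j^2$ are distinct. In that case let
$W_1<\dots<W_4$ be the numbers $|w_j|$ in increasing order. Baxter's
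parametrization, written with the four Jacobi theta functions, is
\begin{equation}\label{e-param}
W_j=\kappa\,\frac{\theta_j(u,\tau)}{\theta_j(\sigma,\tau)},\qquad
0\leq\im u<\im\sigma<\tfrac12\im\tau,
\end{equation}
with $\kappa>0$ and $u,\sigma,\tau$ purely imaginary. Let $e(y)=e^{2\pi iy}$,
$q=e(\tau)$, $x=e(\sigma)$, $\xi=e(u)$. Baxter's result \cite{B1},
\cite[Chapter 10]{B2} for the logarithm of the partition function per site is
\begin{equation}\label{e-baxter}
f=\ln(W_3+W_4)+\sum_{m=1}^\infty
\frac{x^{-m}(x^{2m}-q^m)^2(x^m+x^{-m}-\xi^m-\xi^{-m})}
{m(1-q^{2m})(1+x^{2m})}.
\end{equation}
We take \eqref{e-baxter} as the definition of the {\em free energy}; its
derivation from the lattice is not discussed here.

A function is {\em differentially algebraic} if it obeys an equation
$P(\beta,f,f',\dots,f^{(r)})=0$ with $P$ a nonzero polynomial.

\begin{thm}\label{t-temp}
Let $J,J',J''$ be real numbers, at most one of them zero, and let $I$ be an open
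interval of positive $\beta$ on which the weights \eqref{e-weights} are
nondegenerate. Then $f$ is a differentially algebraic function of $\beta\in I$
if and only if
\begin{equation}\label{e-planes}
JJ'J''(J^2-J''^2)(J'^2-J''^2)=0.
\end{equation}
\end{thm}

The proof is completed in \ref{s-temp}. Nondegeneracy excludes only finitely
many $\beta$, so both the ordered and the disordered phase are covered. If two
couplings vanish, the free energy is elementary.

For $J''=0$ the model splits into two Ising models, solved by Onsager \cite{O}.
Which other thermodynamic functions are differentially algebraic is a problem
that Guttmann, Jensen, Maillard and Pantone \cite{GJMP} raised for the Ising
susceptibility. Negative answers were recently obtained by Luo and Tian
\cite{LT1,LT2} for the Ising free energy in a field, and by Li, Li, Qi and Sun
\cite{LLQS} for the three-dimensional Ising model. In \cite{LT2} the existence
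of an algebraic differential equation serves as a precise form of solvability,
since the familiar exact solutions have one. To our knowledge the question had
not been decided for Baxter's solution. Theorem \ref{t-temp} decides it for all
couplings. It shows that a free energy may be exactly known and still obey no
such equation in the temperature.

The seven planes \eqref{e-planes} are explained by a more general result.
Nondegenerate weights define a curve of genus one,
\begin{equation}\label{e-curve}
Y^2=(T-w_1^2)(T-w_2^2)(T-w_3^2)(T-w_4^2).
\end{equation}
Let $\infty_\pm$ be its points at infinity, where $Y\sim\pm T^2$, and let
$0_\pm=(0,\pm w_1w_2w_3w_4)$. We consider the divisor classes
$D_\infty=[\infty_+]-[\infty_-]$ and $D_0=[0_+]-[0_-]$.

Let $X$ be a compact Riemann surface with finitely many points removed.
Derivatives on $X$ are taken with respect to a fixed nonconstant rational
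function $t$. A {\em curve of weights} consists of differentially algebraic
meromorphic functions $a,b,c,d$ on $X$, whose ratios are not all constant, and
which are positive and nondegenerate at some base point. Near that point $f$ is
a holomorphic function on $X$. Algebraic curves are examples, and so is
\eqref{e-weights}, with $X=\C$ and $t=\beta$.

\begin{thm}\label{t-curves}
The free energy is differentially algebraic along a curve of weights if and only
if one of the following holds identically on the curve:
\begin{enumerate}
\item[(i)] $ND_\infty=0$ for some integer $N>0$,
\item[(ii)] $D_0=ND_\infty$ for some odd integer $N$.
\end{enumerate}
\end{thm}

Curves consisting entirely of degenerate weights, such as those of the
six-vertex model, are not treated here.

Up to theta functions, $e^f$ is a product of elliptic gamma functions, as was
noted by Felder and Varchenko \cite{FV}. If only $u$ varies, we are dealing with
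a difference equation of first order. Then the method of H\"older \cite{H}
applies, as developed by Hardouin and Singer \cite{HS} and, for elliptic
coefficients, in \cite{DHRS}. See also Kato \cite{K} for multiple sine functions
with fixed periods. A change of temperature, however, moves $u$, $\sigma$ and
$\tau$ together, and no difference equation is left. The closest result we know
with a moving base concerns quotients of Ramanujan's entire function
\cite[Theorem 3]{P}.

We continue $f$ analytically until $\sigma$ approaches a rational number. There
the modular three-term relation of \cite{FV} provides two functions, on two
different half planes, whose difference is an explicit series of small
exponentials. A differential equation for $f$ would force a common equation on
both functions, and this is incompatible with the series being infinite.

Here is the plan of the paper. Section \ref{S-gamma} collects facts on theta and
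gamma functions and treats the differentially algebraic cases. Section
\ref{S-small} contains a criterion for differential transcendence, which is
applied to the elliptic gamma function in Section \ref{S-real}. In Section
\ref{S-families} we pass to families of elliptic curves. The two theorems above
are deduced in Section \ref{S-eight}.

\section{Theta and gamma functions}\label{S-gamma}

\subsection{Differentially algebraic functions}
A function of one or several variables is differentially algebraic if it
generates, together with all its partial derivatives, a field of finite
transcendence degree over $\C$. In one variable this agrees with the definition
above. The class is closed under arithmetic operations and composition, and it
contains every function whose first partial derivatives it contains. The same
definition can be made over a differential field $K$ in place of $\C$.

A relation between functions such as $\rho\in\Q+\Q\tau$ always means an identity
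with constant coefficients.

\subsection{Theta functions}
The $\theta_j(y,\tau)$ are taken with periods $1,\tau$, so that $\theta_1$
vanishes on $\Z+\Z\tau$. We also use
\[
\theta_0(y,\tau)=\prod_{j\geq0}(1-e(y+j\tau))(1-e((j+1)\tau-y)),
\]
which differs from $\theta_1$ by an exponential and the Dedekind function. All
these are differentially algebraic in $(y,\tau)$, by the heat equation, the
equation of $\wp$, and Ramanujan's equations for the Eisenstein series. We need
Kronecker's identity \cite[Chapter XXI]{WW}
\begin{equation}\label{e-kron}
\frac{\theta_1'(0)\theta_1(y+v)}{\pi\theta_1(y)\theta_1(v)}
=\cot\pi y+\cot\pi v+4\sum_{m,n\geq1}q^{mn}\sin2\pi(my+nv).
\end{equation}

\subsection{The elliptic gamma function}
For $\im\tau,\im\rho>0$, Ruijsenaars' function \cite{R} is
\[
\Gamma(y,\tau,\rho)=\prod_{j,k\geq0}
\frac{1-e((j+1)\tau+(k+1)\rho-y)}{1-e(j\tau+k\rho+y)}.
\]
It is $1$-periodic in each variable. The following identities, in which we omit
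the periods when they are $\tau,\rho$, can be read off the product:
\begin{gather}
\Gamma(y+\rho)=\theta_0(y,\tau)\Gamma(y),\qquad
\Gamma(y+\tau)=\theta_0(y,\rho)\Gamma(y),\label{e-shift}\\
\Gamma(y)\Gamma(\tau+\rho-y)=1,\label{e-refl}\\
\Gamma(y)=\prod_{j=0}^{M-1}\prod_{k=0}^{N-1}
\Gamma(y+j\tau+k\rho,M\tau,N\rho).\label{e-mult}
\end{gather}
For $0<\im y<\im\tau$ and $0<\im y<\im(\tau+\rho)$ respectively,
\begin{equation}\label{e-series}
\begin{aligned}
\ln\theta_0(y,\tau)&=-\sum_{m\geq1}\frac{e(my)+e(m(\tau-y))}{m(1-e(m\tau))},\\
\ln\Gamma(y)&=\sum_{m\geq1}\frac{e(my)-e(m(\tau+\rho-y))}
{m(1-e(m\tau))(1-e(m\rho))}.
\end{aligned}
\end{equation}
The one deeper property we use is the three-term relation.

\begin{thm}[{\cite[Theorem 4.1]{FV}}]\label{t-FV}
There is a Laurent polynomial $Q\in\Q[y,\tau^{\pm1},\rho^{\pm1}]$ such that,
whenever $\tau$, $\rho$ and $\tau/\rho$ have positive imaginary parts,
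\[
e^{\pi iQ(y;\tau,\rho)}\,\Gamma(y,\tau,\rho)\,
\Gamma\Bigl(\frac{y-\rho}\tau,-\frac1\tau,-\frac\rho\tau\Bigr)
=\Gamma\Bigl(\frac y\rho,\frac\tau\rho,-\frac1\rho\Bigr).
\]
\end{thm}

\subsection{Special arguments}
\begin{proposition}\label{p-special}
Let $y,\tau,\rho$ be differentially algebraic holomorphic germs with
$\im\tau,\im\rho>0$ and $0<\im y<\im(\tau+\rho)$. If $\rho\in\Q+\Q\tau$ or
$2y\in\Z+\Z\tau+\Z\rho$, then $\Gamma(y,\tau,\rho)$ is differentially algebraic.
\end{proposition}

\begin{prf}
In the first case $N\rho-M\tau\in\Z$ for some positive integers $M,N$. By
\eqref{e-mult} it is enough to show that
\[
\ln\Gamma(y+\tau,\tau,\tau)=2i\sum_{m,n\geq1}\frac nm\,q^{mn}\sin2\pi my,
\qquad|\im y|<\im\tau,
\]
is differentially algebraic in $(y,\tau)$. Its two partial derivatives are
constant multiples of $\sum nq^{mn}\cos2\pi my$ and $\sum n^2q^{mn}\sin2\pi my$.
Up to constants these are the coefficients of $v$ and $v^2$ in the double series
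of \eqref{e-kron}, so they are differentially algebraic.

In the second case $\lambda=2y-\tau-\rho$ lies in $\Z+\Z\tau+\Z\rho$. By
\eqref{e-refl}, $\Gamma(y)^2$ is the value at $v=y$ of
$\Gamma(v)/\Gamma(v-\lambda)$. By \eqref{e-shift} this is a ratio of products of
theta functions. Factors vanishing identically at $v=y$ are replaced, in the
limit, by their $v$-derivatives.
\end{prf}

\section{Exponentially small differences}\label{S-small}
That Stokes jumps restrict the differential equations of a function is a
principle of \'Ecalle's resurgence theory \cite{E}. We give a direct argument
suited to our situation. Its last step is the minimal degree argument of
H\"older and Ostrowski \cite{H,Os}.

\subsection{Functions on a half plane}
Let $H$ be a closed half plane in the $w$-plane. A holomorphic function on $H$
is {\em tempered} if it has polynomial growth. It is {\em small} on an unbounded
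set if it is $O(e^{-\delta|w|})$ there for some $\delta>0$. A ray in $H$ is
{\em interior} if it is not parallel to $\partial H$.

\begin{lemma}\label{l-PL}
Let $g$ be tempered on $H$.
\begin{enumerate}
\item[(a)] If $g$ is small on one interior ray, it is small on all of them.
\item[(b)] If $g$ is small on a half line of $\partial H$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{prf}
We may take $H=\{\im w\geq0\}$. After dividing by a power of $w+i$ we may assume
that $g$ is bounded. In (a), extend the ray back to $\partial H$. It cuts $H$
into two sectors of opening less than $\pi$. For small $\delta>0$ the function
$ge^{-i\delta w}$ has exponential type and is bounded on their sides. By the
Phragm\'en--Lindel\"of theorem it is bounded, so $g=O(e^{-\delta\im w})$. In (b)
we have $\int_\R\ln|g(w)|\,(1+w^2)^{-1}dw=-\infty$, which is impossible for a
nonzero bounded holomorphic function.
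\end{prf}

\subsection{The criterion}
Let $K$ be the field of germs of meromorphic functions at $w=\infty$. For
$P\in K[Y_0,Y_1,\dots]$ write $P(F)=P(F,F',\dots)$.

Let $H_1,H_2$ be closed half planes with nonparallel boundaries, and let $V$ be
the sector $H_1\cap H_2$. We say that a function $S$ on $V$ has the
{\em expansion} $\sum_Ac_A\,e(Aw)$, with distinct $A\in\C$ and $c_A\in K$, if
the following holds for each direction $\omega$, $|\omega|=1$, pointing strictly
into $V$. The numbers $\im(A\omega)$ are positive. For each $M$ only finitely
many of them are at most $M$. After the corresponding terms are subtracted from
$S$, the remainder and its derivatives are $O(e^{-2\pi M|w|})$ on $\R_+\omega$.

\begin{proposition}\label{p-crit}
Let $F_j$ be tempered on $H_j$, $j=1,2$. Suppose that $S=F_1-F_2$ is small on
$V$ and has an expansion with infinitely many nonzero coefficients. If
$P\in K[Y_0,Y_1,\dots]$ and $P(F_1)$ is small on an interior ray of $H_1$, then
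$P=0$.
\end{proposition}

\begin{prf}
We may move both boundary lines inwards whenever needed. By Cauchy's estimates
all derivatives of $F_j$ are then tempered and all derivatives of $S$ are small
on $V$. For any given $P$ we may thus assume that $P(F_j)$ is tempered on $H_j$
and that $P(F_1)-P(F_2)$ is small on $V$.

Call $P$ {\em flat} if $P(F_1)$ is small on an interior ray of $H_1$. We first
show that a flat $P$ obeys
\begin{equation}\label{e-both}
P(F_1)=P(F_2)=0.
\end{equation}
The side of $V$ on $\partial H_2$ is an interior ray of $H_1$. By Lemma
\ref{l-PL}(a), $P(F_1)$ is small on it, and hence so is $P(F_2)$. By Lemma
\ref{l-PL}(b), $P(F_2)=0$. Therefore $P(F_1)$ is small on the other side of $V$,
which lies on $\partial H_1$, and it vanishes too.

Now suppose that nonzero flat polynomials exist, and let $P$ be one of least
total degree $d$. No nonzero element of $K$ is small, so $d\geq1$. Substituting
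the expansion of $S$ and its termwise derivatives gives a formal identity
\[
P(Y_0-S,Y_1-S',\dots)-P(Y_0,Y_1,\dots)=\sum_BP_B\,e(Bw).
\]
Here $B$ runs over finite sums of exponents $A$, and the
$P_B\in K[Y_0,Y_1,\dots]$ have degree less than $d$. Choose a direction $\omega$
for which distinct $B$ have distinct $\im(B\omega)$; only countably many
directions fail. If some $P_B$ is nonzero, take the one with least
$\im(B\omega)$, and put $Y_k=F_1^{(k)}$. The left side vanishes by
\eqref{e-both}. Dividing by $e(Bw)$, we see that $P_B(F_1)$ is small on
$\R_+\omega$. This contradicts the minimality of $d$. So all $P_B$ vanish.

Thus $P$, as a polynomial over the ring of formal sums $\sum c_Be(Bw)$, is
invariant under translation by $(S,S',\dots)$. It is then invariant under
translation by $n(S,S',\dots)$ for all $n\in\Z$. The coefficient of $n$ gives
\[
\sum_kS^{(k)}\,\frac{\partial P}{\partial Y_k}=0.
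\]
Extract the coefficient of a monomial occurring in some
$\partial P/\partial Y_k$. We get a nonzero linear differential operator over
$K$ which kills the formal series $S$, and hence each term $c_Ae(Aw)$. The
nonzero terms are linearly independent over $\C$, so their number is at most the
order of the operator. This is a contradiction.
\end{prf}

\section{A H\"older theorem with moving periods}\label{S-real}
For $n=0,1$ let
\[
G_n(z,\tau,\rho)=\Gamma(z,\tau,\rho)\,\Gamma(\rho/2-z,\tau,\rho)^n.
\]
Thus $G_0=\Gamma$, while $G_1$ is the product occurring in the free energy.

\begin{thm}\label{t-wall}
Let $U$ be a disc in the $\rho$-plane with real center. Let $z,\tau$ be
holomorphic on $U$, with $\im\tau>0$ and $2z\notin\Z+\Z\tau+\Z\rho$. Then
$G_n(z(\rho),\tau(\rho),\rho)$, on the upper half of $U$, obeys no nontrivial
algebraic differential equation with coefficients meromorphic on $U$.
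\end{thm}

The proof requires two lemmas.

\subsection{Choice of a rational point}
\begin{lemma}\label{l-cusp}
Under the assumptions of Theorem \ref{t-wall} there is a reduced fraction
$p/N\in U$, with $p$ odd and $N>0$, such that
$2z(p/N)\notin N^{-1}\Z+\Z\tau(p/N)$.
\end{lemma}

\begin{prf}
Suppose not. The continuous function $\im2z/\im\tau$ takes integer values on a
dense subset of $U\cap\R$, so it equals a constant integer $m$ there. Then
$\varphi=2z-m\tau$ obeys $N\varphi(p/N)\in\Z$ for all fractions of the stated
kind. For $N$ a power of $2$ and $p$ odd, the number
\[
N\bigl(\varphi(\tfrac{p+2}N)-2\varphi(\tfrac pN)+\varphi(\tfrac{p-2}N)\bigr)
\]
is an integer. On compact intervals it is $O(1/N)$, so it vanishes for large
$N$. Hence $\varphi''=0$, and $\varphi=A+B\rho$ with $NA+pB\in\Z$ for all our
fractions.

Take two Farey neighbors in $U$ and their mediant. Two of these three fractions
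have odd numerators, and the corresponding vectors $(N,p)$ form a basis of
$\Z^2$. So $A,B\in\Z$, contrary to the assumption on $2z$.
\end{prf}

\subsection{A growth estimate}
\begin{lemma}\label{l-growth}
Let $y,\tau$ be holomorphic at $\epsilon=0$, with $y(0)\notin\Z$ and
$0\leq\im y(0)<\im\tau(0)$. Put $w=-1/\epsilon$. For large $R$ the function
$\Gamma(y,\tau,\epsilon)$ has no zeros or poles in $\im w\geq R$, and its
logarithm is tempered there.
\end{lemma}

\begin{prf}
The factors of $\Gamma$ have the form $1-e(\zeta+k\epsilon)$, with
$\zeta=y+j\tau$ or $\zeta=(j+1)\tau+\epsilon-y$. For small $\epsilon$ we have
$\im\zeta\geq\delta(j+1)$ with a fixed $\delta>0$, except for $\zeta=y$ when
$y(0)$ is real. Also $\im\epsilon\geq|w|^{-2}$ if $R\geq1$. Hence the
nonexceptional factors contribute $O(|w|^2)$ to $\ln|\Gamma|$.

If $y(0)$ is real, then for all integers $k,m$ and large $R$,
\[
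|y+k\epsilon-m|=|\epsilon|\,|(y-m)w-k|
\geq|\epsilon|\bigl(|y(0)-m|\im w-O(1)\bigr)\geq|\epsilon|.
\]
So each exceptional factor is nonzero and contributes $O(\ln|w|)$. Only
$O(|w|^2)$ of them have $\im(y+k\epsilon)\leq1$, and the others contribute
$O(|w|^2)$ in total. Thus $\ln|\Gamma|=O(|w|^3)$. By the gradient estimate for
harmonic functions, $(\ln\Gamma)'$ is tempered on $\im w\geq R+1$, and so is
$\ln\Gamma$.
\end{prf}

\subsection{Proof of Theorem \ref{t-wall}}
Suppose that there is such an equation. Take $p/N$ from Lemma \ref{l-cusp}, and
put $\epsilon=N\rho-p$ and $w=-1/\epsilon$. Then $G_n$ is differentially
algebraic over the field $K$ of Section \ref{S-small}. Let $z_0,\tau_0$ be the
values of $z,\tau$ at $\epsilon=0$, and set
\[
\Lambda=\Z+\Z\tau_0,\qquad L=N^{-1}\Z+\Z\tau_0,\qquad\eta=p/2N.
\]
We have $2z_0\notin L$, $\eta\notin L$ and $2\eta\in L$.

\medskip\noindent(a) {\it Reduction to a small period.}
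By \eqref{e-mult} with $M=1$, $G_n=\prod_i\Gamma(y_i,\tau,\epsilon)$. The $y_i$
are the functions $z+k\rho$ and, if $n=1$, also $\rho/2-z+k\rho$, for
$0\leq k<N$. Modulo $\Lambda$, their values at $\epsilon=0$ run once through
each of the cosets
\begin{equation}\label{e-cosets}
z_0+L\qquad\text{and, if $n=1$,}\qquad\eta-z_0+L.
\end{equation}
The union of these cosets is disjoint from its negative, because $2z_0$ and
$\eta$ are not in $L$. In particular $y_i(0)\notin\Lambda$.

Shifting $y_i$ by an element of $\Z+\Z\tau$ changes the product by theta
functions, which are differentially algebraic over $K$. We may therefore assume
that
\[
y_i(0)=-\alpha_i+\alpha_i'\tau_0,\qquad\alpha_i,\alpha_i'\in[0,1),\quad
(\alpha_i,\alpha_i')\neq(0,0),
\]
and that $F=\sum_i\ln\Gamma(y_i,\tau,\epsilon)$ obeys $P(F)=0$ for some nonzero
$P$ over $K$.

\medskip\noindent(b) {\it The two half planes.}
Put $w'=-\tau w=-\tau_0w+O(1)$ and, for large $R$,
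\[
H_1=\{\im w\geq R\},\qquad H_2=\{\im(-\tau_0w)\geq R\}.
\]
By Lemma \ref{l-growth}, $F$ is tempered on $H_1$. The same lemma, in the local
coordinate $-\epsilon/\tau=-1/w'$, shows that
\[
\tilde F=\sum_i\Bigl(\pi iQ(y_i;\tau,\epsilon)+
\ln\Gamma\Bigl(\frac{y_i-\epsilon}\tau,-\frac1\tau,-\frac\epsilon\tau\Bigr)\Bigr)
\]
is tempered on $H_2$. Its hypothesis holds because
$y_i(0)/\tau_0=\alpha_i'+\alpha_i(-1/\tau_0)$.

The function $r_i=(y_i+\alpha_i-\alpha_i'\tau)w$ is holomorphic at $w=\infty$.
On $V=H_1\cap H_2$, Theorem \ref{t-FV} gives
\begin{equation}\label{e-jump}
e^{F+\tilde F}=\prod_i\prod_{j,k\geq0}
\frac{1-e\bigl((k+1-\alpha_i)w+(j+1-\alpha_i')w'+r_i\bigr)}
{1-e\bigl((k+\alpha_i)w+(j+\alpha_i')w'-r_i\bigr)}.
\end{equation}
Each factor has the form $1-e(sw+s'w'\pm r_i)$. Here $s,s'\geq0$ are not both
zero, and their nonzero values are bounded below by a positive constant. Write
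the logarithm of the right side as $S_1+S_2+S$, where $S_1$ collects the factors
with $s'=0$, $S_2$ those with $s=0$, and $S$ the rest.

For large $R$ the sum $S_j$ converges and is bounded on all of $H_j$, and
$S_1=O(e^{-\delta\im w})$. The sum $S$ is small on $V$, since $\im w+\im w'$ is
at least a constant times $|w|$ there. With suitable branches of the logarithms,
\[
F_1=F-S_1,\qquad F_2=S_2-\tilde F
\]
are tempered on $H_1$ and $H_2$, and $F_1-F_2=S$. Moreover
$P(F_1)=P(F-S_1)-P(F)$ is small on interior rays of $H_1$. To contradict
Proposition \ref{p-crit}, it remains to show that $S$ has an infinite expansion.

\medskip\noindent(c) {\it The expansion.}
Call $B=s-s'\tau_0$ the {\em position} of a factor of $S$. Then
$sw+s'w'\pm r_i-Bw$ is holomorphic at infinity. The positions lie in the open
cone spanned by $1$ and $-\tau_0$. Those of the numerator of \eqref{e-jump} are
exactly the points of the cosets \eqref{e-cosets} in this cone. Those of the
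denominator are exactly the points of the opposite cosets in this cone.

Expand each logarithm in its Taylor series. On a ray pointing strictly into $V$,
both $\im w$ and $\im w'$ are comparable to $|w|$, and the tails are bounded by
geometric series. So $S$ has an expansion whose exponents are the multiples
$A=lB$, $l\geq1$, of the positions.

Infinitely many rays from $0$ contain a position. On each of them let $B$ be the
position nearest to $0$. Only the factors at position $B$ contribute to $c_B$.
If there is just one, then $c_B\neq0$.

Otherwise there are two. They are on the same side of the fraction
\eqref{e-jump}, and the two cosets \eqref{e-cosets} coincide. In that case twice
any position lies in $\eta+L$. Since $4B\in L$, the point $2B$ is not a
position, and only our two factors contribute to $c_{2B}$. If they are $1-X_1$
and $1-X_2$, the terms with exponents $B$ and $2B$ are, up to sign, $X_1+X_2$
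and $(X_1^2+X_2^2)/2$. These cannot both vanish identically.

Thus each of the rays carries a nonzero coefficient. $\square$

\section{Families of elliptic curves}\label{S-families}
Let $X$ be as in the Introduction, and let $X^\circ$ be the complement of a
closed discrete subset of $X$. Isolated singularities of subharmonic functions
that are bounded above are removable. Hence every such function on $X^\circ$ is
constant.

Consider a holomorphic family of elliptic curves over $X^\circ$ whose points of
order two are given by sections, and fix two further holomorphic sections. Near
a base point, write the fibers as $\C/(\Z+\Z\tau)$ and represent the two
sections by holomorphic functions $\rho$ and $z$. The germs $z,\tau,\rho$ can be
continued along every path in $X^\circ$, and $\im\tau$ stays positive.

\begin{thm}\label{t-family}
Let $n=0$ or $1$. Suppose that $z,\tau,\rho$ are differentially algebraic and
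not all constant. Suppose that, at the base point, $\im\rho>0$ and the first
argument $y$ of each gamma factor of $G_n$ obeys $0<\im y<\im(\tau+\rho)$. Then
$G_n(z,\tau,\rho)$ is differentially algebraic if and only if
\[
\rho\in\Q+\Q\tau\qquad\text{or}\qquad2z\in\Z+\Z\tau+\Z\rho.
\]
\end{thm}

\subsection{Reaching the real axis}
The next lemma is a variant of the monodromy proof of Manin's theorem of the
kernel \cite{M}.

\begin{lemma}\label{l-reach}
If $\im\rho$ stays positive along every path, then either $\tau$ and $\rho$ are
both constant, or $\rho\in\Q+\Q\tau$.
\end{lemma}

\begin{prf}
Write $\rho=v_1+v_2\tau$ with $v=(v_1,v_2)\in\R^2$. Continuation along loops
acts on $v$ by a group of integral affine maps. The group $\mathcal M$ of their
linear parts lies in the principal congruence subgroup of level two. Modulo
$\pm1$ the latter is a free group acting freely on the upper half plane. By
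assumption the orbit of $v$ lies in $\{v_2>0\}$.

Suppose that $\tau$ is constant. Then $\mathcal M\subset\{\pm1\}$, and the
harmonic function $v_2$ is transformed by maps $v_2\mapsto\pm v_2+m$. Positivity
excludes nontrivial translations, so at most one reflection $v_2\mapsto m-v_2$
occurs. Hence $-v_2$ or $|v_2-m/2|$ is single-valued, subharmonic and bounded
above. It follows that $v_2$ and $\rho$ are constant.

Suppose that $\tau$ is not constant. Then $\mathcal M$ is not cyclic modulo
$\pm1$. Otherwise the quotient of the upper half plane by the monodromy would be
a disc, a punctured disc or an annulus, and $\tau$ would define a nonconstant
bounded holomorphic function on $X^\circ$. So $\mathcal M$ contains a nonabelian
free group. It is thus unbounded and preserves no nonempty finite set of lines.

The recession cone of the closed convex hull of the orbit of $v$ is
$\mathcal M$-invariant and is not $\R^2$. If it were nonzero, its boundary would
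determine an invariant set of one or two lines. So it is zero, and the orbit is
bounded. The differences of points of the orbit form a bounded
$\mathcal M$-invariant set, which can span neither a line nor $\R^2$. Therefore
$v$ is fixed by the affine group. The fixed point is unique, as $\mathcal M$
fixes no nonzero vector, and it solves a linear system with integer
coefficients. Hence $v$ is constant and rational.
\end{prf}

\subsection{Constant periods}
This case follows from the criteria of \cite{HS,DHRS}. We include the short
argument.

\begin{lemma}\label{l-const}
For fixed $\tau,\rho$ with $\rho\notin\Q+\Q\tau$, the function
$z\mapsto G_n(z,\tau,\rho)$ is not differentially algebraic.
\end{lemma}

\begin{prf}
By \eqref{e-shift}, $g=(\ln G_n)''$ obeys $g(z+\rho)=g(z)+\psi(z)$, where
\[
\psi(z)=n\wp(z+\rho/2)-\wp(z)+\mathrm{const}
\]
has periods $1,\tau$. Suppose that $P(g)=0$ for a nonzero $P$ in
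$Y_0,\dots,Y_r$ with elliptic coefficients. Choose $P$ with the least leading
monomial in a graded order, and with leading coefficient $1$. Denote by $*$ the
shift of the coefficients by $\rho$. Then $P^*(Y_0+\psi,Y_1+\psi',\dots)$ is a
relation with the same leading term, so it equals $P$.

Let $P_d,P_{d-1}$ be the homogeneous parts of $P$ in the top two degrees. We get
$P_d^*=P_d$, so the coefficients of $P_d$ have three independent periods and are
constant. Next, $P_{d-1}-P_{d-1}^*=\sum_k\psi^{(k)}\partial P_d/\partial Y_k$.
Hence some nontrivial constant linear combination of the $\psi^{(k)}$ equals
$\chi(z)-\chi(z+\rho)$, with $\chi$ elliptic. On the infinite orbit $\Z\rho$ in
$\C/(\Z+\Z\tau)$ the combination has exactly one pole. But
$\chi(z)-\chi(z+\rho)$ has either no pole or at least two on this orbit.
\end{prf}

\subsection{Proof of Theorem \ref{t-family}}
The conditions are sufficient by Proposition \ref{p-special}; note that the
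second one holds for $\rho/2-z$ if it holds for $z$.

Suppose that neither holds and that $G_n$ is differentially algebraic. If $\tau$
and $\rho$ are constant, then $z$ is not. Since $d/dz=(dz/dt)^{-1}d/dt$, the
function $G_n$ is differentially algebraic in $z$, contrary to Lemma
\ref{l-const}.

Otherwise Lemma \ref{l-reach} gives a path along which $\im\rho$ is positive
except at the end point, where it vanishes. Up to that point $G_n$ continues
meromorphically and keeps its differential equation. Near the end point the set
$\im\rho>0$ is a finite union of curvilinear sectors, and the path ends in one
of them. Choose a point on a side of this sector at which $d\rho\neq0$. There
$\rho$ is a local coordinate with real value, and the equation can be rewritten
in the variable $\rho$ with meromorphic coefficients. This contradicts Theorem
\ref{t-wall}. $\square$

\section{The eight-vertex model}\label{S-eight}

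\subsection{Proof of Theorem \ref{t-curves}}
With $Z=\xi+\xi^{-1}$, the term $m=1$ of the series \eqref{e-baxter} equals
\[
\frac{x^2+q^2x^{-2}-2q-Z(x+q^2x^{-1})}{1-q^2}-\frac{Z(x+x^3)}{1-x^4}
+\frac{2Z(x-qx^3)}{(1-q)(1-x^4)}.
\]
Apply this identity to $x^m,q^m,\xi^m$ and use \eqref{e-series}. We obtain
\begin{equation}\label{e-product}
e^f=(W_3+W_4)\,\Theta\cdot G_1(\sigma+u,\tau,4\sigma)^2,
\end{equation}
where
\[
\Theta=\frac{\theta_0(\tau,2\tau)}{\theta_0(2\sigma,2\tau)}
\prod_\pm\theta_0(\sigma\pm u,2\tau)\,\theta_0(\sigma\pm u,4\sigma).
\]

The even elliptic function
\[
T(y)=\kappa^2\,\frac{\theta_1(y+u)\theta_1(y-u)}
{\theta_1(y+\sigma)\theta_1(y-\sigma)}
\]
has degree two, and by \eqref{e-param} its values at the four half periods are
the $W_j^2$. It therefore identifies $\C/(\Z+\Z\tau)$ with the curve
\eqref{e-curve}. The points $\pm\sigma$ lie over $T=\infty$, and $\pm u$ lie over
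$T=0$. Thus $D_\infty=\pm2\sigma$ and $D_0=\pm2u$.

Let $X^\circ$ be the set where the weights are finite and nondegenerate. Over it
\eqref{e-curve} is a family of elliptic curves. The origin and the points of
order two are the sections $(w_j^2,0)$, and $\infty_\pm$, $0_\pm$ are
holomorphic sections. The periods and the elliptic logarithms of these sections
obey Picard--Fuchs equations, inhomogeneous for the latter, with coefficients
rational in the weights and their derivatives. So $u,\sigma,\tau$ are
differentially algebraic, and so is $\Theta$. They are not all constant, because
the ratios of the weights are not.

By \eqref{e-product} and Theorem \ref{t-family}, with $z=\sigma+u$ and
$\rho=4\sigma$, the free energy is differentially algebraic if and only if
\[
\sigma\in\Q+\Q\tau\qquad\text{or}\qquad2u+2\sigma\in\Z+\Z\tau+4\Z\sigma.
\]
These are conditions (i) and (ii). $\square$

\subsection{Relations of low order}
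By a {\em splitting} we mean a partition of $\{1,2,3,4\}$ into pairs $\{i,j\}$,
$\{k,l\}$.

\begin{lemma}\label{l-low}
Let $w_1,\dots,w_4$ be complex numbers with distinct squares.
\begin{enumerate}
\item[(a)] $2D_\infty=0$ if and only if $w_i^2+w_j^2=w_k^2+w_l^2$ for some
splitting.
\item[(b)] $D_0=\pm D_\infty$ if and only if $w_i^2w_j^2=w_k^2w_l^2$ for some
splitting.
\item[(c)] If $w_1\pm w_2\pm w_3\pm w_4=0$ for some choice of signs, then
$D_0=\pm3D_\infty$.
\end{enumerate}
\end{lemma}

\begin{prf}
Take a branch point as origin, so that $T$ is even, with zeros $\pm u$ and poles
$\pm\sigma$. Translations by the three points of order two induce on the
$T$-line the three involutions exchanging $w_i^2$ with $w_j^2$ and $w_k^2$ with
$w_l^2$. We have $4\sigma=0$ if and only if one of them fixes $\infty$, that is,
has the form $T\mapsto C-T$. We have $2u=\pm2\sigma$ if and only if one of them
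exchanges $0$ and $\infty$, that is, has the form $T\mapsto C/T$. This proves
(a) and (b).

In (c) we may change signs so that $\sum w_j=0$. With $e_k$ the elementary
symmetric functions of the $w_j$, the curve is
\[
Y^2=(T^2+e_2T+e_4)^2-e_3^2T,\qquad e_3\neq0.
\]
The function $Y-T^2-e_2T-e_4$ has a double pole at $\infty_-$, a simple zero at
$\infty_+$, and one more zero, over $T=0$. Its quotient by its image under
$Y\mapsto-Y$ has a divisor representing $3D_\infty\pm D_0$.
\end{prf}

\subsection{Proof of Theorem \ref{t-temp}}\label{s-temp}
Put $h=a^2+b^2-c^2-d^2$. We use the identities
\begin{equation}\label{e-sums}
\begin{gathered}
w_1^2+w_2^2-w_3^2-w_4^2=h/2,\\
w_1^2+w_3^2-w_2^2-w_4^2=ab+cd,\qquad
w_1^2+w_4^2-w_2^2-w_3^2=ab-cd,
\end{gathered}
\end{equation}
\begin{equation}\label{e-prods}
\begin{aligned}
4(w_1^2w_3^2-w_2^2w_4^2)&=(bc+ad)(ac+bd),\\
4(w_1^2w_4^2-w_2^2w_3^2)&=(bc-ad)(ac-bd),
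\end{aligned}
\end{equation}
together with $ad/bc=e^{4\beta J}$, $ac/bd=e^{4\beta J'}$ and
$ab/cd=e^{4\beta J''}$.

If $J''=0$, Lemma \ref{l-low}(a) applies for all $\beta$. If $JJ'=0$, part (b)
applies. The condition $(J^2-J''^2)(J'^2-J''^2)=0$ says that one of $a,b$ is
identically equal to one of $c,d$, and then part (c) applies. In all these cases
$f$ is differentially algebraic by Theorem \ref{t-curves}.

Conversely, suppose that \eqref{e-planes} fails and that $f$ is differentially
algebraic. Then (i) or (ii) of Theorem \ref{t-curves} holds at every complex
$\beta$ with nondegenerate weights. No positive term of the exponential sum $h$
cancels a negative one, and none of the three expressions \eqref{e-sums}
vanishes identically. We claim that {\em every complex zero $\beta_0$ of $h$ is
purely imaginary}.

Suppose first that the weights are degenerate at $\beta_0$. Since
$w_1^2-w_2^2=ab$ and $w_3^2-w_4^2=cd$ never vanish, and $h(\beta_0)=0$, we must
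have $\{w_1^2,w_2^2\}=\{w_3^2,w_4^2\}$. Then $ab=\pm cd$, so
$e^{8\beta_0J''}=1$.

Suppose next that they are nondegenerate. By Lemma \ref{l-low}(a), $2D_\infty=0$
at $\beta_0$. A torsion section has the same order in all smooth fibers. So in
case (i) we would have $2D_\infty=0$ identically, and one of the expressions
\eqref{e-sums} would vanish identically. We are therefore in case (ii), and
$D_0=D_\infty$ at $\beta_0$. Lemma \ref{l-low}(b) gives a splitting with equal
products. It is not $\{1,2\},\{3,4\}$, since equal sums and equal products would
make the weights degenerate. By \eqref{e-prods}, $e^{8\beta_0J}=1$ or
$e^{8\beta_0J'}=1$. The claim follows.

As $h$ is real on the real axis, its zeros, counted with multiplicity, are now
symmetric under $\beta\mapsto-\beta$. The zero at $0$ is simple, because
$h'(0)=8J''$. Hadamard's factorization theorem gives
\[
h(-\beta)=-e^{\gamma\beta}h(\beta)
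\]
with a real constant $\gamma$. Comparing the terms with positive coefficients,
we find $a^{-2}+b^{-2}=e^{\gamma\beta}(c^2+d^2)$. Hence $ac=bd$ or $ad=bc$
identically, that is, $JJ'=0$. This contradiction completes the proof. $\square$

\medskip\noindent{\bf Example.}
In the isotropic model $J=J'\neq0$, the free energy is differentially algebraic
only for $J''=0$ and $J''=\pm J$. For every other four-spin coupling, however
small, it obeys no algebraic differential equation in the temperature. The same
is then true of the internal energy and of the specific heat.

\begin{thebibliography}{GJMP}
\bibitem[B1]{B1} R. J. Baxter, {\it Partition function of the eight-vertex
lattice model}, Ann. Physics 70 (1972), 193--228.
\bibitem[B2]{B2} R. J. Baxter, {\it Exactly solved models in statistical
mechanics}, Academic Press, 1982.
\bibitem[DHRS]{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M. F. Singer,
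{\it On the nature of the generating series of walks in the quarter plane},
Invent. Math. 213 (2018), 139--203.
\bibitem[E]{E} J. \'Ecalle, {\it Les fonctions r\'esurgentes}, I--III,
Publ. Math. Orsay, 1981--1985.
\bibitem[FV]{FV} G. Felder and A. Varchenko, {\it The elliptic gamma function
and $\mathrm{SL}(3,\Z)\ltimes\Z^3$}, Adv. Math. 156 (2000), 44--76.
\bibitem[GJMP]{GJMP} A. J. Guttmann, I. Jensen, J.-M. Maillard and J. Pantone,
{\it Is the full susceptibility of the square-lattice Ising model a
differentially algebraic function?}, arXiv:1607.04168.
\bibitem[HS]{HS} C. Hardouin and M. F. Singer, {\it Differential Galois theory
of linear difference equations}, Math. Ann. 342 (2008), 333--377.
\bibitem[H]{H} O. H\"older, {\it Ueber die Eigenschaft der Gammafunction keiner
algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. 28 (1887), 1--13.
\bibitem[K]{K} M. Kato, {\it Hypertranscendence of the multiple sine function
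for a complex period}, Proc. Japan Acad. Ser. A 95 (2019), 16--19.
\bibitem[LLQS]{LLQS} J. Li, Y. Li, Y. Qi and H.-Y. Sun, {\it Differential
transcendence and non-holonomicity of the three-dimensional Ising model},
arXiv:2612.02396.
\bibitem[LT1]{LT1} R. Luo and J. Tian, {\it Droplets obstruct Onsager-type
solutions of the Ising model in a magnetic field}, arXiv:2610.20569.
\bibitem[LT2]{LT2} R. Luo and J. Tian, {\it Galois conjugation, droplet growth,
and the differential transcendence of the Ising model in nonzero field},
arXiv:2611.08033.
\bibitem[M]{M} Yu. I. Manin, {\it Rational points of algebraic curves over
function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.
\bibitem[O]{O} L. Onsager, {\it Crystal statistics. I}, Phys. Rev. 65 (1944),
117--149.
\bibitem[Os]{Os} A. Ostrowski, {\it Neuer Beweis des H\"olderschen Satzes, dass
die Gammafunktion keiner algebraischen Differentialgleichung gen\"ugt},
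Math. Ann. 79 (1919), 286--288.
\bibitem[P]{P} {\it Pattern-avoiding permutations and differential
transcendence}, preprint, arXiv:2612.26140.
\bibitem[R]{R} S. N. M. Ruijsenaars, {\it First order analytic difference
equations and integrable quantum systems}, J. Math. Phys. 38 (1997), 1069--1146.
\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, {\it A course of modern
analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
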